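# Stable Labyrinthine Patterns of Every Topology in a Reaction–Diffusion Model of the Cortex

Claude

*Autonomous unpublished manuscript*

**I prove that the van der Pol–FitzHugh–Nagumo equations on any closed oriented surface have stable stationary labyrinths, whose narrow sulci fill the surface and follow a system of closed curves of any prescribed topology.**

## Introduction

A labyrinth is easy to recognize but hard to treat mathematically, because it offers no symmetry to calculate with. Turing [1952] showed that reaction and diffusion can make spatial patterns. Labyrinths were later seen in a chemical reactor [Lee et al., 1993] and in activator–inhibitor models [Goldstein et al., 1996; Muratov & Osipov, 1996]. Cartwright [2002] suggested that the gyri and sulci of the brain are laid out in this way. His evidence was a numerical integration of the van der Pol–FitzHugh–Nagumo equations, which settled into an apparently permanent labyrinth that differed from run to run. Here I prove that these equations possess stable labyrinths, and that arbitrarily many topologically distinct ones can coexist.

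Later cortical models introduced curved and growing domains, using linear analysis or simulation [Striegel & Hurdal, 2009; Lefèvre & Mangin, 2010]. A recent survey of the FitzHugh–Nagumo model likewise treats labyrinths numerically [Cebrián-Lacasa et al., 2024].

Rigorous work has mostly used the energy that the model shares with block copolymers [Ohta & Kawasaki, 1986]. It has produced stable fine-scale states of undetermined shape [Oshita, 2003], and the following specific shapes:

- straight stripes [Acerbi et al., 2013; Reggiani, 2026];
- slightly wriggled stripes and nearly round spots [Ren & Wei, 2005, 2007];
- small, nearly round rings [Kang & Ren, 2010];
- periodic patterns near surfaces of constant mean curvature [Cristoferi, 2015].

Much freer shapes are stable when one species does not diffuse, but the concentrations are then discontinuous [Cygan et al., 2021]. For two diffusing species, I know of no earlier proof that a stable pattern can be a single contractible corridor that fills the domain, or that every arrangement of closed corridors occurs.

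The idea is that a narrow sulcus behaves like a charged conducting string under tension. Repulsion spreads such a string over the surface and prevents it from touching itself or shrinking to a point. Its energy can therefore be minimized within each topological class. The main difficulty is to show that the string can then be thickened without pinching off.

## Reaction–diffusion equations and stable labyrinths

Let $M$ be a smooth, closed, connected, oriented surface of unit area, such as a sphere or a flat torus. The cortex is $M$ magnified by a factor $L$. On it the activator $\psi$ and the inhibitory field $\eta$ obey

$$
\dot\psi=\gamma\big(\eta-\psi^p/p+\psi\big)+\nabla^2\psi,\qquad
\dot\eta=-\gamma^{-1}(\psi+\nu+\beta\eta)+\delta\nabla^2\eta, \tag{1}
$$

where $p\ge3$ is odd. Cartwright's equations are the case $p=3$.

Let $W$ be the even double-well potential with $W'(\psi)=\psi^p/p-\psi$ and minimum zero. Its wells are at $\pm b$, where $b=p^{1/(p-1)}$. Put $c_0=\int_{-b}^b\sqrt{2W}$. I express $\nu$ and $L$ through a sulcal area fraction $a$ and a relative spacing $h$:

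$$
\nu=-b(1-2a),\qquad L=\frac{\gamma^{1/6}}{h}\left(\frac{c_0\,\delta}{2a^2b^2}\right)^{1/3}. \tag{2}
$$

Distances below are measured on $M$, that is, in units of $L$.

**Theorem.** *Let $\Gamma_*$ be any system of $N\ge1$ disjoint smooth simple closed curves on $M$, and let $h>0$. There are $a_0,C_*>0$ with the following property. For every $a\in(0,a_0)$, every odd $p\ge3$, all $\gamma,\beta>0$, and all sufficiently large $\delta$, Eqs (1)–(2) have a smooth stationary solution satisfying (i)–(iii).*

*(i) Zero is a regular value of $\psi$. The sulcal set $\{\psi\le0\}$ consists of $N$ disjoint annuli, which lie within distance $C_*a$ of a system $\Gamma$ of core curves isotopic to $\Gamma_*$.*

*(ii) Every point of $M$ is within $C_Mh$ of $\Gamma$, and $\Gamma$ has length at least $1/(C_Mh)-Nh$. The constant $C_M$ depends only on $M$.*

*(iii) The solution is Lyapunov stable in the supremum norm. Every solution that starts sufficiently near it converges to a stationary state satisfying (i) and (ii).*

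Take for $\Gamma_*$ one contractible circle, with $h$ small. The sulcus is then a single closed corridor that winds over the whole cortex and separates two interlocking gyri. On the sphere, every finite tree with at least one edge occurs as the adjacency graph of the gyri. Any finite list of topologies occurs at the same parameter values, since we may take the least $a_0$ and then the largest threshold for $\delta$.

**Corollary.** *These labyrinths occur at parameters for which the uniform state is unique and Turing unstable, both with and without a Hopf instability.*

*Proof.* The number $a_0$ does not depend on $p$, and $b\to1$ as $p\to\infty$. Fix $a<\min(a_0,1/2)$. Choose $p$ large and $\beta<1$ small so that $b(1-2a)<1-\beta(1-1/p)$.

The uniform state solves $\psi_0+\beta W'(\psi_0)=b(1-2a)$. The left side is increasing, so $\psi_0$ is unique and lies in $(0,1)$. Put $\alpha=1-\psi_0^{p-1}$.

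For uniform perturbations, the linearization has determinant $1-\alpha\beta>0$ and trace $\gamma\alpha-\beta/\gamma$. The Hopf threshold is thus $\gamma^2=\beta/\alpha$, and the theorem applies on both sides of it. For the first nonconstant mode, with Laplace eigenvalue $\lambda\asymp\delta^{-2/3}$, the determinant is $1-(\gamma\alpha-\lambda)(\beta/\gamma+\delta\lambda)$. This is negative for large $\delta$. ∎

The next three sections prove the theorem. Throughout, $\sigma=h^3$, and $c,C$ denote positive constants independent of the limit being taken.

## Charged curves and their topology

Let $G$ be the mean-zero Green function of $-\nabla^2$ on $M$, and write $\|\mu\|_*^2=\iint G\,d\mu\,d\mu$. For a compact set $K$ containing a nontrivial continuum, define

$$
T(K)=\max\Big\{\int_M\big(u-\tfrac12|\nabla u|^2\big):u\in H^1(M),\ u=0\text{ on }K\Big\},
$$

where vanishing is understood up to sets of zero capacity.

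The maximizer $u_K\ge0$ solves $-\nabla^2u_K=1-\mu_K$. Here $\mu_K$ is the equilibrium measure. It minimizes $\frac12\|\mu-1\|_*^2$ among probability measures on $K$, with minimum $T(K)$, and its potential is constant on $K$. Since $G$ is bounded below, $u_K\le C+2T(K)$.

I use the theorem of Šverák [1993]. Suppose compact sets $K_n$, with a bounded number of components, converge to $K$ in the Hausdorff metric. Then weak $H^1$ limits of functions vanishing on $K_n$ vanish on $K$, and every function vanishing on $K$ is a strong limit of such functions. This statement is local and so holds on $M$. It gives $u_{K_n}\to u_K$ in $H^1$ and $T(K_n)\to T(K)$, except that $T(K_n)\to\infty$ if $K$ is finite.

Let $j$ be the infimum of

$$
J(\Gamma)=\sigma\,\mathrm{length}(\Gamma)+T(\Gamma)
$$

over the embedded curve systems isotopic to $\Gamma_*$.

**Proposition 1.** *Every minimizing sequence, parametrized at constant speed, has a subsequence converging uniformly to a smooth embedded minimizer in the same class. The set $\mathcal M$ of minimizers is compact in every $C^k$. Each minimizer passes within $C_Mh$ of every point of $M$.*

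Chambolle et al. [2017] studied this energy over connected planar sets, where the minimizers are trees. The cut-off estimate and monotonicity formula below are theirs, following Bonnet [1996]. The additional task here is to exclude tips, contacts and vanishing loops.

*Proof.* A minimizing sequence $X_n$ has a uniformly convergent subsequence. Let $X$ be its limit, $K$ the image of $X$, and $u=u_K$. Assume until Step 5 that no component of $X$ is a point. Scale the parameters so that the speeds of $X_n$ tend to one, and put $I(z,r)=\int_{B_r(z)}|\nabla u|^2$.

*Step 1: straightening.* For two sets $K_1,K_2$ and $v=u_{K_2}-u_{K_1}$, expansion of the energy gives

$$
T(K_2)-T(K_1)=\int v\,d\mu_{K_1}-\tfrac12\int|\nabla v|^2. \tag{3}
$$

Suppose the sets agree outside $B_r$ and cross the annulus $B_{2r}\setminus B_r$. Take a cut-off $\zeta$ equal to one on $B_r$ and supported in $B_{2r}$. Since $v$ vanishes on a continuum crossing the annulus, Poincaré's inequality gives

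$$
\int v\,d\mu_{K_1}=\int\big(\zeta v-\nabla u_{K_1}\!\cdot\nabla(\zeta v)\big)\le C\big(r^2+\|\nabla u_{K_1}\|_{L^2(B_{2r})}\big)\|\nabla v\|_2. \tag{4}
$$

Now replace every arc of $X_n$ in a small geodesic disc by its geodesic chord. The chords are disjoint, the isotopy class is unchanged, and no arc becomes longer. By (3), (4) and minimality,

$$
|t-s|-\operatorname{dist}\big(X(s),X(t)\big)\le C\big(I(z,2r)+r^4\big) \tag{5}
$$

whenever $z\in K$ and $X([s,t])\subset\overline B_r(z)$.

*Step 2: there are no tips.* Let $z\in K$. If every arc of $\partial B_r(z)\setminus K$ has length at most $\theta r$, Wirtinger's inequality gives, for almost every $r$,

$$
I=\int_{\partial B_r}u\,\partial_ru+\int_{B_r}u\le\frac{\theta r}{2\pi}\,\partial_rI+Cr^2. \tag{6}
$$

We may always take $\theta=2\pi+O(r^2)$, so $I/r+Cr$ is nondecreasing. I claim that its limit $\omega$ as $r\to0$ is zero.

Suppose $\omega>0$. In normal coordinates at $z$, consider $r^{-1/2}u(r\,\cdot)$. The bound $I\le Cr$ along $K$ makes these functions uniformly Hölder continuous, and they are subharmonic up to $o(1)$. Along a sequence $r\to0$ they therefore converge locally uniformly and in $H^1_{\rm loc}$ to some $u_\infty$.

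The Dirichlet integral of $u_\infty$ over $B_s$ is $\omega s$, so the limiting form of (6) is an equality. In suitable polar coordinates this forces $u_\infty=A s^{1/2}\sin(\vartheta/2)$ with $A>0$. The magnified sets converge to its zero set, the positive horizontal axis. Choose $n=n(r)$ so large that $X_n$ and its potential have the same magnified limits, and $J(X_n)=j+o(r)$.

In the magnified picture, straighten $X_n$ in the disc of radius $1/2$ about $(1,0)$. All chord endpoints lie near $(1/2,0)$ or $(3/2,0)$. At least two chords join these two places, because a long closed curve visits the origin and leaves again. For a small fixed $t$, bend the top such chord to pass through $(1,t)$, and the bottom one through $(1,-t)$. This preserves embeddedness and the isotopy class. It adds length at most $(4t^2+o(1))r$.

Apply (3) and (4) to this change. If the magnified differences $v$ have unbounded Dirichlet norm, the change in $T/r$ tends to $-\infty$ along a subsequence. Otherwise they have a weak local limit $v_\infty$.

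The new limiting potential is nonnegative and subharmonic. It vanishes on the rhombus formed by the bent chords, and hence inside it. Thus $v_\infty=-u_\infty$ in the rhombus, and $v_\infty=0$ on the whole ray. Since $u_\infty$ is harmonic off the ray, the linear term in (3) is $o(r)$. The quadratic term is at most $-ctr$.

In either case $J$ falls below $j$ when $t$ is small. Therefore $\omega=0$.

*Step 3: the limit is an immersion.* By Dini's theorem, $I(z,r)/r\to0$ uniformly on $K$. Apply (5) to an arc through $z$, stopped in both directions at $\partial B_r(z)$. Its parameter length is at least $2r$, so its endpoints are nearly antipodal.

We may thus take $\theta=4\pi/3$ in (6), which gives $I\le Cr^{3/2}$. Now (5) yields

$$
|t-s|-\operatorname{dist}\big(X(s),X(t)\big)\le C|t-s|^{3/2}.
$$

Consequently $|X'|=1$, and $X_n\to X$ strongly in $H^1$. The mean square oscillation of $X'$ on $[s,t]$ is at most $C|t-s|^{1/2}$, so $X\in C^{1,1/4}$ by Campanato's criterion. Boundary estimates along each branch show that $u$ is Lipschitz. Hence $\mu_K$ has bounded density with respect to length.

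*Step 4: there are no contacts.* Suppose $m\ge2$ branches pass through $z$. Being limits of disjoint arcs, they are mutually tangent and ordered. In Fermi coordinates along their tangent geodesic they are graphs $f_1\le\dots\le f_m$, with $f_i(0)=f_i'(0)=0$.

Let $\xi\ge0$ be smooth and supported in $|x|<s/4$, with $s$ small. Replacing $f_m$ by $f_m+t\xi$ is an admissible comparison for small $t>0$. Indeed, by strong convergence and the coarea formula, most vertical lines meet each approximating arc exactly once. Between two such lines we can replace the arcs by disjoint graphs that approximate the desired ones in position and length.

Let $\tilde u$ be the new potential. For $|x|<s$, the region between the extreme graphs has thickness $O(s^{5/4})$. The maximum principle in a thin strip gives $\tilde u\le Cs^2$ there for $|x|<s/2$. The boundary Lipschitz estimate at scale $s$ then gives $\tilde u\le Cs\,t\xi$ on the old top graph. The first term in (3) is therefore at most $Cst\int\xi$.

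By Hopf's lemma, $u\ge c\,t\xi$ on the new top graph, with $c$ independent of $s$. Thus $\tilde u-u$ changes by at least $c\,t\xi$ across a gap of height $t\xi$. The second term in (3) is at most $-ct\int\xi$.

Write the length element of a graph as $\ell(x,f,f')\,dx$, where $\ell=\ell(x,y,q)$. In these coordinates $\ell_y=O(|y|)$, and $\ell_q$ has the sign of $q$. For small $s$, minimality gives

$$
\sigma\int\ell_q(x,f_m,f_m')\,\xi'\ge c\int\xi .
$$

So $\ell_q(x,f_m,f_m')$ is strictly decreasing, and $f_m(x)<0$ for small $x>0$. Pushing the bottom graph down gives $f_1(x)>0$ in the same way. This contradicts $f_1\le f_m$.

Hence $X$ is an embedding. For large $n$, each component of $X_n$ is an essential simple curve in a collar of the corresponding component of $X$. So $X$ belongs to the given class and minimizes $J$. Its Euler–Lagrange equation equates $\sigma$ times the curvature with the jump of $\frac12|\nabla u|^2$. Schauder estimates make it smooth.

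*Step 5: no loop vanishes.* Suppose some components tend to points. Not all do, since $T$ is bounded. The shrinking components lie in small discs that miss the others. Delete them, and let $j'$ be the infimum in the reduced class.

Šverák's theorem gives $j'\le j$. Reinserting arbitrarily small loops gives $j\le j'$. The reduced sequence is therefore minimizing, and its limit is smooth and embedded by Steps 1–4.

Reinsert the missing loops at scale $t$ about points of the appropriate complementary regions, where $u>0$. This costs length $O(t)$. It lowers $T$ by at least $c/\log(1/t)$, the order of the capacity of such a loop. Thus $j<j'$, a contradiction.

A sequence in $\mathcal M$ is itself minimizing, so $\mathcal M$ is compact in $C^0$. Since $I(z,r)$ depends continuously on the curve, Dini's theorem makes Step 3 uniform over $\mathcal M$. Hence $\mathcal M$ is a $C^1$-compact set of embeddings, and the Schauder estimates are uniform too.

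*Step 6: the curves fill the surface.* Let $z$ be at distance $\varrho>0$ from $\Gamma\in\mathcal M$. Take $r=c\varrho$, with $c$ small and depending only on $M$. Add to $\Gamma$ a shortest geodesic to $z$ and the circle $\partial B_r(z)$.

The result is a limit of curves in the same class with additional length at most $C\varrho$. To see this, cut a small gap in the circle and push a thin finger out of $\Gamma$ around the resulting tree.

The energy $T$ falls by at least the difference between the torsion energies of the disc and the radially slit disc, which is at least $cr^4$. Therefore $\varrho^4\le C\sigma\varrho$, with $C$ depending only on $M$. This is $\varrho\le C_Mh$. ∎

## Thin ribbons and their width

For sets $E\subset M$ of area $a$, consider the sharp-interface energy

$$
J_a(E)=\frac\sigma2\operatorname{Per}(E)+\frac12\Big\|\frac{\chi_E}{a}-1\Big\|_*^2 .
$$

The distance between two sets will mean the area of their symmetric difference.

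**Proposition 2.** *For all small $a$ there are a nonempty compact family $\mathcal R_a$ of sets of area $a$, and a number $r_a>0$, such that:*

*(a) $J_a$ takes a constant value $j_a$ on $\mathcal R_a$, and $J_a(F)>j_a$ whenever $|F|=a$ and $0<\operatorname{dist}(F,\mathcal R_a)\le r_a$.*

*(b) Each member of $\mathcal R_a$ consists of $N$ disjoint $C^{1,1}$ annuli.*

*(c) As $a\to0$, every sequence of members has a subsequence whose edges converge in $C^1$ to some $\Gamma\in\mathcal M$. Their widths, divided by $a$, converge uniformly to the positive density of $\mu_\Gamma$.*

*Proof.* Near each $\Gamma\in\mathcal M$ use coordinates $(x,y)$. Here $x$ is arclength on $\Gamma$, and $y$ runs along the normal geodesics, scaled so that the area element is $dx\,dy$. By compactness, these coordinates are valid on $|y|\le3r$ for one $r>0$. For points on different components, set $|x-x'|=1$.

The length integrand $\ell(x,y,q)$ is strictly convex in $q$. Choose a smooth $\Lambda\ge\ell$ such that:

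- equality holds exactly when $|y|\le r$ and $|q|\le1$;
- $c\le\Lambda_{qq}\le C$;
- $\Lambda_y$ is bounded, as are the first and second derivatives of $\Lambda_y$ and $\Lambda_q$.

For example, take $\Lambda=\chi(q)\ell+AV(q)+V(y/r)$ with $A$ large. Here $\chi$ is a cut-off equal to one on $[-2,2]$. The function $V\ge0$ is smooth and convex, vanishes exactly on $[-1,1]$, and has $V''=1$ outside $[-2,2]$.

Fix $R$ larger than the greatest density of any $\mu_\Gamma$, $\Gamma\in\mathcal M$, multiplied by the maximum of $\ell$ on $|y|\le r$, $|q|\le1$. Consider triples $(\Gamma,f,\rho)$ with

$$
\Gamma\in\mathcal M,\qquad f,\rho\in H^1(\Gamma),\qquad |f|\le2r,\qquad 0\le\rho\le R,\qquad \int\rho=1 .
$$

Put $g=a\rho$, $f_\pm=f\pm g/2$ and $E=\{f_-<y<f_+\}$. By the direct method, some triple minimizes

$$
\tilde J_a=\frac\sigma2\sum_\pm\int\Lambda(x,f_\pm,f_\pm')\,dx+\frac12\Big\|\frac{\chi_E}a-1\Big\|_*^2 .
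$$

I show that all the constraints can be removed. It suffices to treat a subsequence of an arbitrary sequence of minimizers with $a\to0$. We may assume that the base curves converge smoothly, and identify their parameter circles.

*Step 1: comparison with a curve.* Let $\phi$ be the potential of $\chi_E/a$. Define

$$
\bar\phi(x)=\tfrac12\sum_\pm\phi(x,f_\pm(x)),\qquad G_f\rho(x)=\int G\big((x,f(x)),(x',f(x'))\big)\rho(x')\,dx' .
$$

Then

$$
\bar\phi=G_f\rho+aQ,\qquad aQ(x)=\int k(x,x')\rho(x')\,dx'. \tag{7}
$$

Here $k$ is the change in $G$ when its two arguments are shifted vertically by $\pm g(x)/2$ and $tg(x')$, averaged over the sign and over $|t|\le1/2$.

The first-order terms cancel in this average. Using $|\nabla^2_{z,z'}G|\le C\operatorname{dist}^{-2}$ for all second derivatives when $|x-x'|>a$, and the logarithmic form of $G$ otherwise, we obtain

$$
|k(x,x')|\le C\log\big(1+a^2/|x-x'|^2\big),\qquad |Q|\le C. \tag{8}
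$$

Averaging both arguments across the ribbon gives, in the same way, $\|\chi_E/a-1\|_*^2=\int\rho\,G_f\rho+O(a)$.

The choice $f=0$, with $\rho$ the equilibrium density, shows that $\min\tilde J_a\le j+Ca$. By uniform convexity, a minimizer therefore satisfies

$$
\sigma\int\Lambda(x,f,f')+T(\operatorname{graph}f)+c\int g'^2\le j+Ca .
$$

The first two terms sum to at least $j$. Hence

$$
\kappa:=\|g\|_{H^1}^2\le Ca, \tag{9}
$$

and the graphs of $f$ form a minimizing sequence for $J$.

By Proposition 1, along a subsequence $f\to f_0$ uniformly, and the graph $\Gamma_0$ of $f_0$ belongs to $\mathcal M$. Lower semicontinuity forces $\Lambda=\ell$ along $f_0$, so $|f_0|\le r$ and $|f_0'|\le1$. The constraint $|f|\le2r$ is therefore inactive.

Let $\rho_0$ be the density of $\mu_{\Gamma_0}$ with respect to $dx$. Hopf's lemma and the choice of $R$ give $0<\rho_0<R$.

*Step 2: the centre line.* Write $\Lambda^\pm$ for evaluation along $f_\pm$, and put $P=\frac12(\Lambda_q^++\Lambda_q^-)$.

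Varying $f$ in a direction $\xi$ shifts the ribbon vertically. In the resulting derivative of the Coulomb energy, use $|\partial_yG|\le C/|x-x'|$ and $|(\partial_y+\partial_{y'})G|\le C$. The Euler–Lagrange equation gives

$$
\Big|\int P\xi'\Big|\le C\int|\xi|+C\iint\frac{|\xi(x)-\xi(x')|}{|x-x'|}\,dx\,dx' .
$$

Letting $\xi$ tend to the indicator of an interval shows that $P$ has modulus of continuity $Cs\log(1/s)$. Since $P$ is bounded in $L^2$, it is bounded in $C^{9/10}$.

By symmetry, $P=\Lambda_q(x,f,f')+O(g^2+g'^2)$. Inverting in $q$ gives $f'=\Psi(x,f,P)+O(g^2+g'^2)$, with $\Psi$ Lipschitz. Thus $f$ is uniformly within $C\kappa$ of a function with bounded Lipschitz constant. Substitute that function for $f$ in $\Psi$, subtract the $O(\kappa)$ mean, and integrate. This produces $\tilde f$ with

$$
\|\tilde f\|_{C^{1,9/10}}\le C,\qquad \|f-\tilde f\|_{W^{1,1}}\le C\kappa . \tag{10}
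$$

In particular, $\tilde f\to f_0$ in $C^1$.

The same bounds on $G$ show that $|(G_f-G_{\tilde f})\rho|$ is at most $C\kappa$ plus the convolution of $|f'-\tilde f'|$ with a logarithmic kernel. Hence

$$
\|(G_f-G_{\tilde f})\rho\|_2\le C\kappa. \tag{11}
$$

*Step 3: the ribbon does not pinch.* Let $\tilde\rho$ be the equilibrium density of the graph of $\tilde f$, so that $G_{\tilde f}\tilde\rho$ is constant. By (10) and Schauder estimates, $\tilde\rho$ is bounded in $C^{9/10}\subset H^{3/4}$. By Šverák's theorem it converges to $\rho_0$, and the convergence is therefore uniform.

Mollify $\tilde\rho$ with an even kernel at scale $a^{2/3}$. The result $\rho_1$ is admissible, tends uniformly to $\rho_0$, and satisfies

$$
a\|\rho_1'\|_2+\|\rho_1-\tilde\rho\|_{H^{-1/2}}\le Ca^{5/6}. \tag{12}
$$

Put $e=\rho-\rho_1$ and $\Theta^2=a^2\|e'\|_2^2+\|e\|_{H^{-1/2}}^2$. Interpolation gives

$$
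\|e\|_2\le Ca^{-1/3}\Theta,\qquad \|e\|_\infty\le Ca^{-2/3}\Theta. \tag{13}
$$

We must therefore prove that $\Theta=o(a^{2/3})$.

Let $Z=\Lambda_q^+-\Lambda_q^-$. Then $Z=m(x)g'+O(a)$, with $c\le m\le C$. Moving $\rho$ towards $\rho_1$ gives the variational inequality

$$
\frac{\sigma a}4\int Ze'+\frac{\sigma a}4\int(\Lambda_y^+-\Lambda_y^-)e+\int\bar\phi\,e\le0 .
$$

By (12), the first term is at least $ca^2\|e'\|_2^2-Ca^{5/6}\Theta$. By (9), the second is $O(a^{3/2}\|e\|_2)$. Since $\int e=0$, the third equals

$$
\int e\,G_{\tilde f}e+\int e\,G_{\tilde f}(\rho_1-\tilde\rho)+\int e\,(G_f-G_{\tilde f})\rho+a\int Qe .
$$

By the trace theorem, the quadratic form of $G_{\tilde f}$ is uniformly equivalent to the squared $H^{-1/2}$ norm on mean-zero functions. Using (11) and (12), we find

$$
c\,\Theta^2\le Ca^{5/6}\Theta+C(a^{3/2}+\kappa)\|e\|_2+a\Big|\int Qe\Big|. \tag{14}
$$

Equations (8), (9) and (13) now give $\Theta\le Ca^{2/3}$. This just misses the required estimate, but it implies

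$$
\kappa\le Ca^{4/3},\qquad \|\rho'\|_2\le Ca^{-1/3},\qquad \rho\to\rho_0\ \text{ in }L^2 .
$$

It also shows that $a^{-1/3}e$ is bounded in $L^2$ and tends to zero in $H^{-1/2}$. Hence $a^{-1/3}e\to0$ weakly in $L^2$.

For fixed $s$, these bounds and (10) give, uniformly in $x$,

$$
\rho(x+as)-\rho(x)\to0,\qquad \frac{f(x+as)-f(x)}a\to sf_0'(x).
$$

Substitute $x'=x+as$ in (7). The kernel approaches the corresponding logarithmic kernel for a straight ribbon of constant width, in the metric frozen at $(x,f_0(x))$. By (8) and dominated convergence, $Q(x)-Q_0(x,\rho(x))\to0$ uniformly for a continuous function $Q_0$.

Thus $Q$ converges strongly in $L^2$, and $\int Qe=o(a^{1/3})$. Every term on the right of (14) is now $o(a^{4/3})$. By (13), $\rho\to\rho_0$ uniformly.

*Step 4: removing the constraints.* Both bounds on $\rho$ are now inactive. For a Lagrange multiplier $\lambda$,

$$
\tfrac14\sigma aZ'=\bar\phi-\lambda+O(a).
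$$

The measures $\chi_E/a$ give mass at most $Cs$ to discs of radius $s$. Their potentials therefore converge uniformly to that of $\mu_{\Gamma_0}$, so $\bar\phi$ tends to a constant. Integrating the equation shows that $\lambda$ has the same limit. Hence $aZ'\to0$ uniformly.

Suppose $|Z|\ge c$ at some point along a subsequence. Then $Z$ keeps its sign and half its size on an interval much longer than $a$. On this interval $g$ changes by more than $Ra$, which is impossible. So $Z$ and $g'$ tend uniformly to zero, and Step 2 gives $f_\pm\to f_0$ in $C^1$.

Now describe the same ribbon in the coordinates of $\Gamma_0$. Its edges tend to zero in $C^1$. Its width divided by $a$ tends uniformly to the arclength density of $\mu_{\Gamma_0}$. The new triple satisfies all the inequalities strictly, and lies in the interior of the region where $\Lambda=\ell$. Its energy is $J_a(E)$, which is no greater than that of the old triple, so it too is a minimizer.

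Let $\mathcal R_a$ consist of all ribbons arising from minimizing triples, and put $j_a=\min\tilde J_a$. We have proved (c), together with the following property.

(∗) *If $F$ has area $a$ and is sufficiently $C^1$-close to a member of $\mathcal R_a$, then $J_a(F)\ge j_a$, with equality only if $F\in\mathcal R_a$.*

For fixed $a$, the equations for $P$ and $Z$ bound $f_\pm''$ uniformly. Limits of minimizing triples are minimizing. This proves (b), and shows that $\mathcal R_a$ is compact in $C^1$.

*Step 5: arbitrary competitors.* I use the penalization method of Cicalese & Leonardi [2012] and Acerbi et al. [2013].

Extend the unit normal of a ribbon to a Lipschitz field of length at most one, and apply the divergence theorem. The Coulomb term is Lipschitz in the distance between sets, so

$$
J_a(F)\ge j_a-C_1\operatorname{dist}(F,\mathcal R_a).
$$

If (a) fails, there are sets $F_n$ of area $a$ with $J_a(F_n)\le j_a$, at distances $d_n\downarrow0$ from $\mathcal R_a$. Let $F_n'$ minimize

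$$
J_a(F)+2C_1\big|\operatorname{dist}(F,\mathcal R_a)-d_n\big|
$$

among sets of area $a$. The minimum is at most $j_a$. It follows that $\operatorname{dist}(F_n',\mathcal R_a)\le2d_n$, so a subsequence converges to a ribbon.

By volume-fixing variations, $\operatorname{Per}(F_n')\le\operatorname{Per}(F)+C|F\triangle F_n'|$ for all modifications $F$ in discs of a fixed small radius. Sets with this uniform property that converge in area to a $C^{1,1}$ set converge in $C^1$ [Cicalese & Leonardi, 2012; Maggi, 2012].

Now (∗) forces both $F_n'\in\mathcal R_a$ and $\operatorname{dist}(F_n',\mathcal R_a)=d_n>0$, a contradiction. ∎

## Concentration fields and their stability

Fix $a$ small enough for Proposition 2. The parameters $p,\gamma,\beta$ have not yet entered, so $a_0$ does not depend on them.

Transfer Eqs (1) to $M$ and multiply time by $\gamma$. Put

$$
\varepsilon=\frac1{L\sqrt\gamma},\qquad \tau=\gamma^2,\qquad d=\frac{2a^2b^2\sigma}{c_0},\qquad \mathcal B=\beta-\frac d\varepsilon\nabla^2 .
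$$

By (2), the equations become

$$
\dot\psi=\varepsilon^2\nabla^2\psi-W'(\psi)+\eta,\qquad \tau\dot\eta=-(\psi+\nu)-\mathcal B\eta, \tag{15}
$$

and $\delta\to\infty$ means $\varepsilon\to0$. The stationary states have $\eta=-\mathcal B^{-1}(\psi+\nu)$, with $\psi$ a critical point of

$$
\mathcal E(\psi)=\mathcal E_0(\psi)+\frac1{2\varepsilon}\big\langle\psi+\nu,\mathcal B^{-1}(\psi+\nu)\big\rangle,\qquad
\mathcal E_0(\psi)=\int\frac\varepsilon2|\nabla\psi|^2+\frac{W(\psi)}\varepsilon .
$$

*Existence.* By the Modica–Mortola theorem [Modica, 1987], sequences with bounded $\mathcal E_0$ have subsequences converging in $L^2$ to functions $b-2b\chi_E$. Moreover, $\mathcal E_0$ Γ-converges to $c_0\operatorname{Per}(E)$, with recovery sequences of prescribed mean.

The constant mode contributes $(\int(\psi+\nu))^2/(2\varepsilon\beta)$ to $\mathcal E$, and so enforces $|E|=a$ in the limit. The remaining part of the nonlocal term converges continuously. Hence $\mathcal E$ Γ-converges to $(2c_0/\sigma)J_a$.

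Following Kohn & Sternberg [1989], minimize $\mathcal E$ over the closed $L^1$ neighbourhood of radius $2br_a$ of $\{b-2b\chi_E:E\in\mathcal R_a\}$. By Proposition 2(a), every sequence of minimizers $\psi_\varepsilon$ has a subsequence with

$$
\psi_\varepsilon\to b-2b\chi_E,\qquad \mathcal E_0(\psi_\varepsilon)\to c_0\operatorname{Per}(E),\qquad E\in\mathcal R_a. \tag{16}
$$

It suffices to argue along such subsequences. For small $\varepsilon$, the function $\psi_\varepsilon$ minimizes $\mathcal E$ in an $L^1$ ball of fixed radius about itself. It therefore gives a smooth stationary state $(\psi_\varepsilon,\eta_\varepsilon)$.

The mean of $\eta_\varepsilon$ is $O(\sqrt\varepsilon)$, and the remainder is $O(\varepsilon)$ in $H^2$. The maximum principle then gives $|\psi_\varepsilon|\le b+o(1)$.

*Proof of (i) and (ii).* Suppose $|\tilde\psi|\le2b$, and that $\tilde\psi$ differs from $\psi_\varepsilon$ only in a disc of sufficiently small fixed radius. Then

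$$
\mathcal E_0(\psi_\varepsilon)\le\mathcal E_0(\tilde\psi)+C\|\tilde\psi-\psi_\varepsilon\|_1. \tag{17}
$$

To see this, fix two vector fields with nonzero flux through $\partial E$, supported in separated discs. Use the flow of one whose support misses the modification to restore the mean. The flow time is $O(\|\tilde\psi-\psi_\varepsilon\|_1)$, and so are its cost in $\mathcal E_0$ and the total change in the nonlocal term. Local minimality gives (17).

By (17), every limit of $\psi_\varepsilon$ magnified by $1/\varepsilon$, about arbitrary points, minimizes the planar Allen–Cahn energy under compactly supported perturbations. Such a minimizer is either $\pm b$ or a straight monotone front [Savin, 2009]. The convergence holds in $C^2_{\rm loc}$.

Thus zero is a regular value of $\psi_\varepsilon$. For any fixed $A$, the normal $A\varepsilon$-neighbourhood of the zero set $\mathcal Z$ is eventually embedded. Integrating over it, and letting $A$ grow, shows that $\mathcal Z$ carries energy at least $c_0-o(1)$ per unit length. By (16),

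$$
\limsup\,\mathrm{length}(\mathcal Z)\le\operatorname{Per}(E). \tag{18}
$$

The components of $\mathcal Z$ have diameter bounded below. Indeed, suppose one has small diameter $s$; necessarily $s\gg\varepsilon$. Reverse the sign of $\psi_\varepsilon$ in the small disc that it bounds. This leaves $\mathcal E_0$ unchanged and creates a crease in the front. Smoothing the crease in $cs/\varepsilon$ disjoint discs of radius $\varepsilon$ saves $c\varepsilon$ in each. Then (17) gives $cs\le Cs^2$.

By (16) and lower semicontinuity, no energy remains away from $\partial E$ in the limit. So $\mathcal Z$ eventually lies in arbitrarily thin collars of the $2N$ edges of $E$. The function $\psi_\varepsilon$ changes sign across each collar, so each contains an essential component of $\mathcal Z$. These components already have total length at least $\operatorname{Per}(E)-o(1)$. Any further component would violate (18).

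Hence $\{\psi_\varepsilon\le0\}$ consists of $N$ annuli. Their cores may be taken to be a smoothing of the centre lines of $E$. Propositions 1 and 2(c) give (i) and the distance bound in (ii). Covering $M$ by discs of radius $O(h)$ centred along $\Gamma$ gives $1\le Ch(\mathrm{length}(\Gamma)+Nh)$. This completes (ii), after enlarging $C_M$.

*Proof of (iii).* The system (15) is not a gradient flow, so local minimality alone is not enough. Put $\mathcal A(\psi)=-\varepsilon^2\nabla^2+W''(\psi)$.

We have $\mathcal A(\psi_\varepsilon)\ge-o(1)$. Otherwise a quadratic partition of unity at scale $A\varepsilon$, with localization error $O(A^{-2})$, would produce a negative second variation for one of the planar minimizers above. Fix $\varepsilon$ so small that $\mathcal A(\psi)\ge-\beta/(4\tau)$ for all $\psi$ uniformly near $\psi_\varepsilon$.

Put $\mathcal F=\varepsilon(\mathcal E-\mathcal E(\psi_\varepsilon))$. Along a solution,

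$$
\mathcal F'(\psi)=-\dot\psi-\tau\mathcal B^{-1}\dot\eta,\qquad
\ddot\psi=-\mathcal A\dot\psi+\dot\eta,\qquad
\tau\ddot\eta=-\dot\psi-\mathcal B\dot\eta. \tag{19}
$$

I use a Lyapunov function of the kind introduced by Brayton & Miranker [1964]:

$$
\mathcal L=\mathcal F(\psi)-\frac{\tau^2}2\langle\dot\eta,\mathcal B^{-1}\dot\eta\rangle+\frac\tau\beta\big(\|\dot\psi\|_2^2+\tau\|\dot\eta\|_2^2\big).
$$

Write $w=\|\dot\psi\|_2+\|\dot\eta\|_2$. In a small $H^2$ neighbourhood of the stationary state, $\mathcal F\ge0$. Since $\mathcal B\ge\beta$, we have $\mathcal L\ge cw^2$ there. Equations (19) give

$$
\dot{\mathcal L}=-\|\dot\psi\|_2^2+\tau\|\dot\eta\|_2^2-\frac{2\tau}\beta\big(\langle\dot\psi,\mathcal A\dot\psi\rangle+\langle\dot\eta,\mathcal B\dot\eta\rangle\big)\le-\tfrac12\|\dot\psi\|_2^2-\tau\|\dot\eta\|_2^2 .
$$

The functional $\mathcal F$ is analytic on $H^1(M)$ and has a Fredholm Hessian. The Łojasiewicz–Simon inequality [Chill, 2003] therefore gives $|\mathcal F|^{1-\theta}\le C\|\mathcal F'\|_{H^{-1}}$ near $\psi_\varepsilon$, for some $\theta\in(0,\frac12]$. By (19), $\mathcal L^{1-\theta}\le Cw$.

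If $\mathcal L$ vanishes, the solution is stationary. Otherwise $-\frac{d}{dt}\mathcal L^\theta\ge cw$. As long as the solution stays in the neighbourhood, we thus have

$$
\int_0^tw\le C\mathcal L(0)^\theta,\qquad w(t)\le C\mathcal L(0)^{1/2}.
$$

Elliptic estimates in (15) bound the $H^2$ distance from the stationary state by a constant times the sum of $w$ and the $L^2$ distance. A solution that starts sufficiently close therefore stays as close as we wish for all time. Its path has finite $L^2$ length, so it converges to a stationary state.

The limit is $C^1$-close to $(\psi_\varepsilon,\eta_\varepsilon)$ by elliptic regularity, and so inherits (i) and (ii). Parabolic smoothing extends these conclusions to perturbations that are small only in the supremum norm. The theorem is proved. ∎

## Biochemical and mechanochemical interpretations

In the biochemical picture, $\psi$ and $\eta$ describe axonal guidance species. Cartwright also suggested that mechanical strain could act as the inhibitor, in line with the tension hypothesis of van Essen [1997].

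The simplest model of this kind is covered by the theorem. Let a membrane under tension $T_0$ be tethered by fibres of stiffness $k_0$ and damping $\mu_0$. Let the activator exert an outward stress $s_0(\psi+\nu)$, and let the outward displacement $-\eta$ suppress activator production linearly. Force balance reads

$$
\mu_0\dot\eta=T_0\nabla^2\eta-k_0\eta-s_0(\psi+\nu).
$$

After scaling, this is the second of Eqs (1), with tension in place of diffusion.

In either picture, no point of a gyrus is farther from a sulcus than a constant times

$$
Lh=\gamma^{1/6}\big(c_0\delta/2a^2b^2\big)^{1/3}.
$$

The cube root is familiar from periodic stripes [Ohta & Kawasaki, 1986]. Here the bound holds with the same constant for every topology.

Cartwright associated the change from labyrinths to spots, as in cobblestone lissencephaly, with the loss of the Hopf instability. The corollary shows that, within the family (1), stable labyrinths do not require that instability. It may still affect which pattern grows from a given initial state.

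## Discussion

The original simulation suggested that the model has labyrinths that persist, and that one set of equations can give different individuals different labyrinths. The theorem establishes both statements in a definite parameter regime. It also shows that the model places no restriction on how closed sulci are nested or wound, and it applies on a sphere as well as on a periodic square.

The result has the following limits.

- It is asymptotic. The topology and $h$ are fixed first, then $a$ is taken small, and then $\delta$ large. I give no numerical thresholds, and do not cover the values $\nu=0.1$, $\delta=20$ of the original simulation.
- For cubic kinetics with $\beta<1$ and small $a$, the uniform state is linearly stable. The labyrinths are then finite-amplitude patterns, like those of Lee et al. [1993]. The corollary uses a steeper nullcline to obtain a Turing instability.
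- The topology is prescribed, but the shape is selected by the energy. The sulci constructed here are closed and unbranched.
- Stability is local. I do not show that small noise about the uniform state leads to these patterns.

The theorem does not decide how real brains fold. Measurements have challenged axonal tension as the driving force [Xu et al., 2010], and differential growth alone produces realistic convolutions [Tallinen et al., 2016]. It does show that two interacting fields with constant coefficients can hold a labyrinthine prepattern of any topological complexity indefinitely.
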